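\documentclass[onecolumn,12pt,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Zi}{\mathbb{Z}[\ii]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar d}
\newcommand{\nmin}{n_{\min}}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{One Explicit Relay Function Achieves the Cut-Set Tradeoff of Every Rayleigh MIMO Multihop Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

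\begin{abstract}
We study the slow fading MIMO multihop channel with relays that cannot cooperate. Yang and Belfiore showed that a periodic pattern of sign flips at the relays reaches the two end points of the cut-set bound on the diversity-multiplexing tradeoff (DMT). The whole bound was later reached with relay maps drawn at random. We prove that the relays need no randomness, no memory, no time variation and no individual instructions. Let every relay antenna round its received sample, multiply it by the golden ratio, and transmit the fractional part. This single function achieves the cut-set bound at every multiplexing gain, in Rayleigh fading, for any number of hops and antennas. The result includes channels in which every linear scheme is suboptimal. The proof bounds the mismatch between two parts of the channel by counting subspaces of bounded height over $\mathbb{Q}(\ii,\sqrt5)$. We also show that fixed scalar functions, no longer explicit, come within $O(\log\log\SNR)$ bits of the cut-set bound simultaneously for all channels with gains polynomial in the SNR.
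\end{abstract}

\section{Introduction}

In a multihop channel the source signal crosses $N-1$ layers of relays on its way to the destination. Under slow fading, the diversity-multiplexing tradeoff (DMT) \cite{ZT} of such a channel is at most that of its worst hop. This cut-set bound is easily met when the relays of each layer can decode jointly. The difficult case is the non-clustered one, where each relay acts alone. One would like to know how simple the relays can then be without any loss in the DMT.

Yang and Belfiore \cite{YB} computed the DMT $d^{\rm AF}$ of amplify-and-forward (AF). They traced its suboptimality to \emph{mismatch}: two hops that are each usable can be aligned so that their product is not. Their remedy is to vary the relay operation in time. In their flip-and-forward (FF) scheme the relays run through $K'$ pre-assigned sign patterns, and
\begin{equation}\label{eq:FF}
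d^{\rm FF}(r)\ge d^{\rm AF}(r)+\bigl(d_{\max}-d^{\rm AF}(0)\bigr)(1-K'r)^+ ,
\end{equation}
where $d_{\max}$ is the cut-set diversity. This gives both end points of the cut-set bound. For $r\ge1/K'$, however, the guarantee is that of AF. With $n$ antennas per layer and $N\ge n$, it equals $(n-k)(n-k+1)/2$ at an integer $k\ge1$, whereas the bound is $(n-k)^2$.

Later work on linear relaying kept the time variation. Results on the end points were extended to other networks in \cite{SBK,OBK}. The whole curve was obtained in \cite{OBK} with random unitary matrices, for chains that have one multi-antenna relay per layer and whose two smallest nodes are adjacent. For distributed relays, Pedarsani, L\'ev\^eque and Yang proved that FF is optimal with two hops and two relay antennas \cite{PLY1}. They also proved that time-varying phase rotations are optimal for two hops, and for several hops in the two-antenna case \cite{PLY2}.

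With nonlinear relays the cut-set bound is known to be tight. This follows from the constant-gap theorem of Avestimehr, Diggavi and Tse for quantize-map-and-forward \cite{ADT}; see \cite{PAT} for the passage to the DMT and \cite{OD} for a lattice version. In these schemes each relay applies its own randomly drawn map to a long block, and the analysis is an average over the maps. Memoryless relay functions, including sawtooth functions, have been studied for other purposes \cite{GJ,KS}.

This paper shows that the whole cut-set bound is achieved when every relay antenna, at every time, applies the function
\[
y\longmapsto \frac{1+\sqrt5}{2}\cdot\operatorname{round}(y)\pmod 1
\]
to the real and imaginary parts of its input and scales the result to the available power. The function depends neither on the channel nor on the rate, the size of the network or the position of the relay. Compared with \eqref{eq:FF}, the two end points become the entire curve and the $K'$ modes become one. Compared with \cite{ADT}, the random block maps become one explicit scalar function. In particular, full distributed diversity does not require temporal processing at the relays.

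Since all relays use the same fixed function, there is no ensemble of maps to average over. The function has many exact algebraic coincidences, and each of them produces a mismatch for some channels. We have to show that together they are no more likely than the outage of a single hop. To this end we classify them by subspaces over $\mathbb{Q}(\ii,\sqrt5)$ and apply Schmidt's count of subspaces of bounded height \cite{Schmidt}. Grouping the terms of a moment by rational subspaces goes back to Rogers \cite{Rogers}. The function itself is Fibonacci hashing \cite[Sec.~6.4]{Knuth}, and the field is that of the Golden code \cite{BRV}.

We then show that source codes of length $\max_i(n_{i-1}+n_i)-1$ attain the tradeoff with these relays, and we treat correlated fading and multiple access. Finally, we remove the Rayleigh assumption altogether by using non-explicit scalar functions. Two features of FF are not retained. Our destination uses the matrices of all hops, and our source codes are obtained by random selection.

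The notation is as follows. For $z\in\CC$, $[z]$ is the Gaussian integer for which $\{z\}=z-[z]$ has real and imaginary parts in $[-\frac12,\frac12)$. This unit square is denoted by $\mathcal V$. Both operations act entrywise on vectors and matrices. We write $\|\cdot\|$ for the Euclidean or operator norm and $\dagger$ for the conjugate transpose. Logarithms are to base $2$, and $\doteq$, $\dle$ compare SNR exponents as in \cite{ZT}. The letter $C$ denotes a constant that depends only on the numbers of antennas and may change from line to line. Finally, $a\lesssim b$ means $a\le Cb$.

Section~\ref{sec:model} gives the model. Section~\ref{sec:golden} introduces the scheme and derives its DMT. Codes are treated in Section~\ref{sec:codes} and extensions in Section~\ref{sec:ext}. Section~\ref{sec:concl} concludes, and the longer proofs are in the appendices.

\section{System Model and Basic Assumptions}\label{sec:model}

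\subsection{Channel Model}

We use the $(n_0,\ldots,n_N)$ multihop channel of \cite{YB}. Layer $i$ has $n_i$ antennas, layer $0$ is the source, and layer $N$ is the destination. Put $\nmin=\min_i n_i$. The relays are full-duplex, and
\[
y_i=H_ix_{i-1}+z_i,\qquad i=1,\ldots,N .
\]
The entries of the matrices $H_i\in\CC^{n_i\times n_{i-1}}$ and of the noises $z_i$ are independent $\mathcal{CN}(0,1)$ variables. The matrices stay fixed during a codeword. They are known to the destination only. Each layer has power at most $\SNR$. We set
\[
\rho=\SNR/\max_i n_i,\qquad x_i=\sqrt\rho\,v_i,\qquad G_i=\sqrt\rho\,H_i .
\]
Then $y_i=G_iv_{i-1}+z_i$, and the power constraint holds whenever $v_i\in\mathcal V^{n_i}$.

\subsection{Upper Bound on the DMT}

Let the rate $R\ge1$ satisfy $R/\log\SNR\to r$. A scheme has DMT $d(r)$ if the end-to-end mutual information per channel use is below $R$ with probability $\doteq\SNR^{-d(r)}$.

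Let $d_i$ be the piecewise-linear function through the points $(k,(n_{i-1}-k)(n_i-k))$, $0\le k\le\min\{n_{i-1},n_i\}$, continued by zero. Define
\[
\dbar(r)=\min_i d_i(r),\qquad T_0=\max_i\,(n_{i-1}+n_i-1).
\]
The function $\dbar$ is nonincreasing and $T_0$-Lipschitz, and it vanishes for $r\ge\nmin$.

\begin{proposition}[\cite{ZT,YB}]\label{prop:cut}
For every $r\ge0$,
\[
\PP\{\det(I+G_i^\dagger G_i)\le\rho^r\}\dle\rho^{-d_i(r)} .
\]
No relaying strategy has an outage exponent or an error exponent larger than $\dbar(r)$.
\end{proposition}

A scheme that achieves $\dbar$ in all channels has to be nonlinear.

\begin{example}\label{ex:linear}
In the $(1,5,2,2)$ channel, $\dbar(1/2)=5/2$. Suppose that the relays act linearly on frames of $T$ symbols, possibly with cooperation and full channel knowledge. The signal component at the destination then spans at most $T$ dimensions and has energy at most $T\,\SNR\|H_3\|^2$. The mutual information per channel use is therefore at most $\log(1+\SNR\|H_3\|^2)$. Since $H_3$ has four entries, the diversity at $r=1/2$ is at most $2$.
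\end{example}

\section{Golden Relaying}\label{sec:golden}

\subsection{Signal Model}

\begin{definition}
Let $\theta=(1+\sqrt5)/2$. In \emph{Golden relaying}, a relay antenna that receives $y\in\CC$ transmits $\sqrt\rho\,f(y)$, where
\[
f(y)=\{\theta\,[y]\}.
\]
\end{definition}

For fixed matrices, the channel from $v_0$ to $y_N$ is memoryless. We take $v_0$ uniform on $\mathcal V^{n_0}$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $N$, every $(n_0,\ldots,n_N)$ and every $r\in[0,\nmin]$, the DMT of Golden relaying equals $\dbar(r)$.
\end{theorem}

The proof occupies the rest of this section. The arithmetic of the multiplier is essential, and irrationality alone is not enough.

\begin{remark}
Replace $\theta$ by a real $\vartheta$ such that $|b\vartheta-a|\le b^{-\nu}$ for infinitely many integer pairs $(a,b)$ with $b>0$, where $\nu>1$. Consider the $(1,1,1)$ channel with $\rho=b^{1+\nu}$ and $|H_1|,|H_2|\le1$. The relay sends $\sqrt\rho\,c/b$ plus a term of bounded power, where $c=a[y]-b[\vartheta[y]]\in\Zi$ and $\EE|c|^2\lesssim b^2$. The mutual information is then at most $2\log b+C$. Along these SNRs there is no diversity for $r>2/(1+\nu)$.
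\end{remark}

Let $\KK=\mathbb{Q}(\ii,\sqrt5)$, with ring of integers $\OO=\Zi[\theta]$. Let $\xi\mapsto\xi'$ be the automorphism that fixes $\ii$ and changes the sign of $\sqrt5$. Define the lattice
\[
\Lambda=\bigl\{(-\xi'/\sqrt5,\ \xi):\xi\in\OO\bigr\}\subset\CC^2 .
\]
The basis $1,\theta$ shows that $\Lambda=M\,\Zi^2$ for a real matrix $M$ of determinant $-1$. Since $\xi\xi'\in\Zi$,
\begin{equation}\label{eq:norm}
|uv|\ge1/\sqrt5\qquad\text{for all nonzero }(u,v)\in\Lambda .
\end{equation}
The relay output $\xi=f(y)$ lies in $\OO$ and satisfies $\xi-\xi'=\sqrt5\,[y]$. Hence $u=[y]-\xi/\sqrt5$ satisfies
\begin{equation}\label{eq:relay}
(u,f(y))\in\Lambda,\qquad |u-y|\le2 .
\end{equation}
Thus the relay observes one coordinate of a lattice point, up to a bounded error, and transmits the other.

\subsection{The Ambiguity of the Channel}

A \emph{trajectory} is an element $\omega=(v_0,(u_1,v_1),\ldots,(u_{N-1},v_{N-1}))$ of the group
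\[
\Gamma=\CC^{n_0}\times\Lambda^{n_1}\times\cdots\times\Lambda^{n_{N-1}} .
\]
Let $\mu$ be the product of Lebesgue measure and the counting measures. For $y\in\CC^{n_N}$, the \emph{residual} of $\omega$ is the vector
\[
e_y(\omega)=(v_{i-1},\ u_i-G_iv_{i-1})_{i=1}^N,\qquad\text{with }u_N=y .
\]
The map $e_0$ is additive, and $e_y-e_0$ is constant. By \eqref{eq:relay}, an actual transmission produces a trajectory with
\begin{equation}\label{eq:true}
\|e_{y_N}(\omega)\|\le C+\|(z_1,\ldots,z_N)\| .
\end{equation}

\begin{definition}
The \emph{ambiguity} of the channel is
\[
Z=Z(G_1,\ldots,G_N)=\int_\Gamma\exp\bigl(-\pi\|e_0(\omega)\|^2\bigr)\,d\mu(\omega).
\]
\end{definition}

For one hop, $Z=1/\det(I+G_1^\dagger G_1)$. In general, $Z$ bounds the volume of the set of inputs that can explain a given output.

\begin{lemma}\label{lem:Z}
The following hold for all matrices $G_1,\ldots,G_N$.
\begin{enumerate}
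\item For every vector $c$ and every $\tau\ge1$, $\mu\{\|e_0-c\|\le\tau\}\le C\tau^CZ$.
\item $Z\lesssim\mu\{\|e_0\|\le1\}$, and $Z\le C_0$ for a constant $C_0\ge1$.
\item (Reciprocity) $Z(G_1,\ldots,G_N)=Z(G_N^\dagger,\ldots,G_1^\dagger)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:Z}.
\end{IEEEproof}

We take $C_0$ large enough to serve also for every sub-channel formed by consecutive hops.

\subsection{Mismatch of Adjacent Sub-Channels}

Split the channel at a relay layer $m$, and put
\[
n=n_m,\qquad Z_{\rm L}=Z(G_1,\ldots,G_m),\qquad Z_{\rm R}=Z(G_{m+1},\ldots,G_N).
\]
We keep the two parts fixed and vary their alignment with layer $m$. Let $W_1,W_2$ be independent and uniform on the set of complex $n\times n$ matrices whose singular values lie in $[1,2]$. Define
\[
Z^W=Z(G_1,\ldots,G_{m-1},\,W_1G_m,\ G_{m+1}W_2,\,G_{m+2},\ldots,G_N).
\]
These matrices belong to the analysis only. They stand for randomness that is already present in the fading.

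\begin{theorem}\label{thm:mis}
Fix $G_1,\ldots,G_N$ and $Q\ge4$ with $1+2\max_i\|G_i\|\le\sqrt Q$. Let $\alpha,\beta\in[0,n]$ satisfy $Z_{\rm L}\le C_0Q^{-\alpha}$ and $Z_{\rm R}\le C_0Q^{-\beta}$. Then
\begin{equation}\label{eq:sure}
Z^W\lesssim Q^{\,n-\alpha-\beta}
\end{equation}
for all $W_1,W_2$, and
\begin{equation}\label{eq:moment}
\EE\Bigl[\bigl(Q^{\min\{\alpha,\beta\}}Z^W\bigr)^{\,n+|\alpha-\beta|}\Bigr]\lesssim\log Q .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:mis}.
\end{IEEEproof}

The theorem can be read in terms of costs, as in \cite{YB}. Suppose that the two parts support multiplexing gains $\alpha\le\beta$. To bring the whole channel down to $\alpha-\delta$ costs at least $(n+\beta-\alpha)\delta$ in diversity, and this is impossible if $\delta>n-\beta$.

\begin{example}
In the $(2,2,2)$ channel, reducing both hops to rank one costs $1+1$. With AF, a complete mismatch costs one more unit, which gives the diversity $3$ found in \cite{YB}. With Golden relaying it costs at least $n=2$ more units, and the total is the cut-set value $4$.
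\end{example}

The same accounting works in every channel if we split at a widest relay layer.

\begin{lemma}\label{lem:cost}
Let $N\ge2$ and $n=\max\{n_1,\ldots,n_{N-1}\}$. If $0\le r<\alpha\le\beta\le\nmin$ and $\alpha-r\le n-\beta$, then
\[
\dbar(\alpha)+\dbar(\beta)+(n+\beta-\alpha)(\alpha-r)\ge\dbar(r).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cost}.
\end{IEEEproof}

\subsection{DMT of Golden Relaying}

\begin{proposition}\label{prop:tail}
For every $r\ge0$, $\PP\{Z\ge\rho^{-r}\}\dle\rho^{-\dbar(r)}$.
\end{proposition}
\begin{IEEEproof}
We use induction on $N$. The case $N=1$ is Proposition~\ref{prop:cut}. For $N\ge2$, split the channel at a widest relay layer $m$.

Let $p$ be the density of $H_m$. Given $W_1$, the density of $W_1H_m$ at a matrix $A$ is
\[
|\det W_1|^{-2n_{m-1}}\,p(W_1^{-1}A)\ge4^{-nn_{m-1}}\,p(A),
\]
because $W_1^{-1}$ is a contraction. The same argument applies to $H_{m+1}W_2$. Consequently
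\[
\PP\{Z\ge\rho^{-r}\}\lesssim\PP\{Z^W\ge Q^{-r}\},\qquad Q=\rho\log^2\rho .
\]
The condition $1+2\max_i\|G_i\|\le\sqrt Q$ fails with a probability that decays faster than every power of $\rho$. We discard that event.

Fix a grid in $[0,\nmin]$ with step $\epsilon$ that contains both end points. Let $\hat\alpha$ be the largest grid point with $Z_{\rm L}\le C_0Q^{-\hat\alpha}$, and define $\hat\beta$ from $Z_{\rm R}$ in the same way. These two variables are independent. If $\hat\alpha=\alpha<\nmin$, then $Z_{\rm L}\ge\rho^{-\alpha-2\epsilon}$ for large $\rho$, and likewise for $\hat\beta$. The cut-set bound of each part is at least $\dbar$, and $\dbar(\nmin)=0$. The induction hypothesis therefore gives, for all grid points $\alpha,\beta$,
\begin{equation}\label{eq:grid}
\PP\{\hat\alpha=\alpha,\ \hat\beta=\beta\}\dle\rho^{-\dbar(\alpha)-\dbar(\beta)+4T_0\epsilon}.
\end{equation}
We bound the contribution of each pair to $\PP\{Z^W\ge Q^{-r}\}$. Both \eqref{eq:grid} and the conclusions of Theorem~\ref{thm:mis} are symmetric in $\alpha$ and $\beta$, so assume $\alpha\le\beta$.
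\begin{itemize}
\item If $\alpha\le r$, then $\dbar(\alpha)\ge\dbar(r)$ and we use \eqref{eq:grid} alone.
\item If $\alpha-r>n-\beta$, then \eqref{eq:sure} excludes $Z^W\ge Q^{-r}$ for large $\rho$.
\item Otherwise, condition on the $G_i$. By \eqref{eq:moment} and Markov's inequality, the event $Z^W\ge Q^{-r}$ has probability $\lesssim Q^{-(n+\beta-\alpha)(\alpha-r)}\log Q$. We multiply by \eqref{eq:grid} and apply Lemma~\ref{lem:cost}.
\end{itemize}
In all cases the contribution is $\dle\rho^{-\dbar(r)+4T_0\epsilon}$. The number of pairs does not depend on $\rho$, and $\epsilon$ can be arbitrarily small.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal D(y)$ be the set of $v_0\in\mathcal V^{n_0}$ that begin a trajectory with $\|e_y\|\le\log\rho$. By Lemma~\ref{lem:Z} and \eqref{eq:true}, for every channel and every $y$,
\begin{equation}\label{eq:list}
\vol\mathcal D(y)\le\kappa:=C(\log\rho)^CZ,\qquad \PP\{v_0\notin\mathcal D(y_N)\}\le\varepsilon .
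\end{equation}
Here $\varepsilon$ does not depend on the channel and decays faster than every power of $\rho$.

The event $v_0\in\mathcal D(y_N)$ has probability at least $1-\varepsilon$ under the joint law of $(v_0,y_N)$. Under the product of the marginals it has probability at most $\kappa$. Data processing for relative entropy gives
\begin{equation}\label{eq:fano}
I(v_0;y_N)\ge(1-\varepsilon)\log(1/\kappa)-1 .
\end{equation}
For any $\delta>0$ and large $\rho$, outage therefore implies $Z\ge\rho^{-r-\delta}$. Proposition~\ref{prop:tail} and the continuity of $\dbar$ show that the DMT is at least $\dbar(r)$. Proposition~\ref{prop:cut} gives the converse.
\end{IEEEproof}

\section{Code Construction}\label{sec:codes}

All the coding is done at the source, and short codes are enough.

\begin{theorem}\label{thm:code}
For every $T\ge T_0$ and every $r\in[0,\nmin]$, there are source codes of length $T$ and multiplexing gain $r$ whose error probability with Golden relaying is $\doteq\SNR^{-\dbar(r)}$.
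\end{theorem}
\begin{IEEEproof}
Draw $\lceil2^{RT}\rceil$ codewords with independent symbols uniform on $\mathcal V^{n_0}$. The destination looks for a unique codeword whose $t$th symbol lies in $\mathcal D(y_N[t])$ for all $t$. By \eqref{eq:list}, the error probability averaged over codes and fading is at most
\[
T\varepsilon+\EE\min\{1,\,2^{RT}\kappa^T\}.
\]
Divide the range of $-\log Z/\log\rho$ into short intervals and apply Proposition~\ref{prop:tail}. The exponent of the last expression is at least
\[
\min_{t\ge r}\ \bigl(\dbar(t)+T(t-r)\bigr)=\dbar(r),
\]
since $\dbar$ is $T_0$-Lipschitz. At each SNR some code is as good as the average. The converse is in Proposition~\ref{prop:cut}.
\end{IEEEproof}

\begin{remark}
In the $(n,\ldots,n)$ channel, $T_0=2n-1$ for any number of hops. This is less than twice the shortest length possible with any relays. Indeed, a difference of two codewords has rank at most $T$, so at a fixed rate the first hop limits the diversity to $nT$. Diversity $n^2$ thus requires $T\ge n$.
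\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Correlated Fading and Multiple Access}

Theorems~\ref{thm:main} and~\ref{thm:code} remain true when the entries of $H_1,\ldots,H_N$ are jointly Gaussian with any fixed mean and any nonsingular covariance. Such a density lies between constant multiples of two i.i.d.\ Rayleigh densities with different variances, and a change of variance only rescales $\rho$.

Next, let the source antennas be shared among several users. For a nonempty set $A$ of users, let $n_A$ be their total number of antennas and $r_A$ their total multiplexing gain. Let $\dbar_A$ be the cut-set bound of the $(n_A,n_1,\ldots,n_N)$ channel. With the same relays, the probability that some message is decoded wrongly can be given the optimal exponent
\[
\min_A\dbar_A(r_A).
\]
To see this, use independent codebooks in the proof of Theorem~\ref{thm:code} and, as in \cite{TVZ}, consider the event that exactly the users in $A$ are wrong. The inputs of the other users shift the residual by a fixed vector. Part 1) of Lemma~\ref{lem:Z} allows such a shift, so the proof applies with the ambiguity of the $(n_A,n_1,\ldots,n_N)$ channel. For the converse, reveal the other messages to all terminals and let the users in $A$ cooperate.

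\subsection{Arbitrary Fading}

Some assumption on the fading is needed for Golden relaying. If $H_1=(1,1)^{\mathsf T}$ and $H_2=(1,-1)$, the difference of the two relay outputs has bounded entropy, and the mutual information stays bounded. The assumption can be dropped if each antenna has its own function.

A \emph{cut} $\Omega$ is a set of antennas that contains those of the source and none of the destination. Let $G_{i,\Omega}$ be the submatrix of $G_i$ with columns in $\Omega$ and rows outside $\Omega$, and put
\[
\bar I(G)=\min_\Omega\sum_{i=1}^N\log\det\bigl(I+G_{i,\Omega}G_{i,\Omega}^\dagger\bigr).
\]
When the relay antennas are separate terminals, the cut-set bound limits every scheme to the rate $\bar I(G)+C$ \cite{ADT}.

\begin{theorem}\label{thm:univ}
For each $(n_0,\ldots,n_N)$ there are functions $f_a:\Zi\to\mathcal V$, one for each relay antenna $a$, with the following property. If antenna $a$ maps $y$ to $f_a([y])$, then for all matrices $G_1,\ldots,G_N$,
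\[
I(v_0;y_N)\ge\bar I(G)-C\log\log\bigl(4+\max_i\|G_i\|\bigr).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:univ}.
\end{IEEEproof}

Under any fading law of finite variance, the probability that $\max_i\|H_i\|>2^{\log^2\rho}$ decays faster than every power of $\rho$. Outside this event the gap is $O(\log\log\rho)$. One set of time-invariant scalar functions therefore achieves the outage exponent of $\bar I$, at all its continuity points, under all such laws.

\section{Conclusion}\label{sec:concl}

A single explicit scalar function, shared by all relays, achieves the whole cut-set DMT of every Rayleigh multihop channel. It makes a mismatch at least as costly as the outage of a hop, so the relays need neither a schedule nor random maps. We have not found an explicit source code for these relays, and the exact minimum code length remains open.

\appendices

\section{Preliminaries}

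Let $L\subset\KK^s$ be a subspace of dimension $k$. The set $\{(\xi',\xi):\xi\in L\cap\OO^s\}$ is a lattice of real rank $4k$ in $L_1\times L_2$. Here $L_1$ and $L_2$ are the complex spans of $L'$ and $L$, and both have dimension $k$. The \emph{height} $h(L)$ is the covolume of this lattice divided by $5^k$, the number $5$ being the covolume of $\OO$. By \cite[Th.~1]{Schmidt} this is the usual height relative to $\KK$. In particular, $h(L)\ge1$ and $h(\KK^s)=1$.

\begin{lemma}[Schmidt {\cite[Th.~3]{Schmidt}}; see also \cite{Thunder}]\label{lem:schmidt}
For $t\ge1$, the number of $k$-dimensional subspaces $L\subset\KK^s$ with $h(L)\le t$ is at most $c_s\,t^s$, where $c_s$ depends only on $s$.
\end{lemma}

\begin{lemma}\label{lem:count}
Let a symmetric convex body $\mathcal B\subset\mathbb{R}^d$ contain $d$ linearly independent points of a lattice of covolume $\Delta$. Then it contains at most $(d+1)^d\vol(\mathcal B)/\Delta$ lattice points.
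\end{lemma}
\begin{IEEEproof}
The parallelepiped spanned by the $d$ points lies in $d\mathcal B$ and contains a fundamental domain of the lattice. The translates of this domain by the lattice points of $\mathcal B$ are disjoint and lie in $(d+1)\mathcal B$.
\end{IEEEproof}

In the rest of this appendix $s\le2n+1$. For $X\in\CC^{n\times s}$, put $B(X)=I+X^\dagger X$ and define the ellipsoid of row vectors
\begin{equation}\label{eq:ell}
\mathcal E(X)=\{aX+b:\|a\|^2+\|b\|^2\le1\}=\{cB(X)^{1/2}:\|c\|\le1\}.
\end{equation}
It contains the rows of $X$. Its semi-axes are at least $1$, so its section by any complex subspace has volume $\lesssim\det B(X)$ in that subspace.

\begin{lemma}\label{lem:density}
Let $U$ be a random $n\times n$ matrix with density at most $C$ and with $\|U\|,\|U^{-1}\|\le2$. Let $E\in\CC^{n\times s}$ be independent of $U$, with independent columns uniform on the unit ball. Then $\tilde X=UX+E$ has density $\lesssim\det B(X)^{-n}$, and
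\[
C^{-1}B(X)\preceq B(\tilde X)\preceq C\,B(X)
\]
in the positive semidefinite order.
\end{lemma}
\begin{IEEEproof}
Write $\bigl(\begin{smallmatrix}X\\ I\end{smallmatrix}\bigr)=JB(X)^{1/2}$, where $J^\dagger J=I$. Then $\tilde X=(U\ \,E)\,JB(X)^{1/2}$. The matrix $(U\ \,E)$ has bounded density and bounded support, so its projection $(U\ \,E)J$ has bounded density. Right multiplication by $B(X)^{1/2}$ has real Jacobian $\det B(X)^n$. This proves the first claim. The second follows from
\[
\|\tilde Xa\|\le2\|Xa\|+\sqrt s\,\|a\|,\qquad \|Xa\|\le2\|\tilde Xa\|+2\sqrt s\,\|a\| .
\]
\end{IEEEproof}

\begin{lemma}\label{lem:near}
Let $\phi:\CC^n\to[0,1]$ be integrable, and let $\Phi(X)$ be the product of the values of $\phi$ on the $s$ columns of $X$. Let $F\subset\CC^s$ be a subspace of dimension $k$. The integral of $\Phi$ over the matrices whose rows are all within distance $\sqrt s$ of $F$ is $\lesssim(\int\phi)^k$.
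\end{lemma}
\begin{IEEEproof}
In a $k\times s$ basis matrix of $F$, choose a $k\times k$ minor of largest modulus. By Cramer's rule, every other coordinate on $F$ is a combination of the $k$ chosen coordinates with coefficients of modulus at most $1$. Once the $k$ chosen columns of $X$ are fixed, each remaining column is thus confined to a ball of radius $C$. Integrate over the remaining columns first, using $\phi\le1$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:Z}}\label{app:Z}

Put $\mu_1=\mu\{\|e_0\|\le1\}$. Clearly $\mu_1\le e^\pi Z$. The preimage under $e_0$ of a set of diameter at most $1$ is contained in a translate of $\{\|e_0\|\le1\}$, so it has measure at most $\mu_1$. A ball of radius $\tau$ is covered by $C\tau^C$ such sets, which proves part 1). Tiling the space by cubes of diameter $1$ and summing the Gaussian weights gives $Z\lesssim\mu_1$.

If the residual is bounded, then $v_0$ lies in a bounded ball. Given $v_{i-1}$, the lattice point $(u_i,v_i)$ lies in a ball of bounded radius and so has boundedly many possible values. Hence $\mu_1\lesssim1$, and part 2) follows.

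For part 3), put $g(a)=\exp(-\pi\|a\|^2)$. Then $Z$ is the integral of $\prod_ig(v_{i-1})g(u_i-G_iv_{i-1})$ over the subgroup $\Gamma\times\{u_N=0\}$. With the kernel $\exp(-2\pi\ii\operatorname{Re}(\zeta^\dagger v+\eta^\dagger u))$, the Fourier transform of $g(v)g(u-Gv)$ is $g(\eta)g(\zeta+G^\dagger\eta)$.

Recall that $\Lambda=M\,\Zi^2$ with $M$ real and $\det M=-1$. Hence $\Lambda$ has covolume $1$, and its dual lattice is $\{(\eta,\zeta):(-\zeta,\eta)\in\Lambda\}$. By Poisson summation, $Z$ equals the integral of
\[
\prod_{i=1}^N g(\eta_i)\,g\bigl(-\zeta_{i-1}-G_i^\dagger\eta_i\bigr)
\]
over $\eta_N\in\CC^{n_N}$ and $(-\zeta_i,\eta_i)\in\Lambda^{n_i}$ for $0<i<N$, with $\zeta_0=0$. This is the definition of $Z(G_N^\dagger,\ldots,G_1^\dagger)$.

\section{Proof of Theorem~\ref{thm:mis}}\label{app:mis}

\subsection{Reduction to a Lattice Sum}

Let $\Lambda_Q=\{(u,\sqrt Q\,v):(u,v)\in\Lambda\}$. For a function $\phi$ on $\CC^n$, let $\bar\phi(a)$ be its average over the unit ball centered at $a$. The theorem rests on the following estimate, in which the two functions are arbitrary.

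\begin{proposition}\label{prop:sum}
Let $Q\ge4$ and $0\le\alpha\le\beta\le n$. Let $\phi,\psi:\CC^n\to[0,1]$ satisfy $\int\phi\le Q^\alpha$ and $\int\psi\le Q^{n-\beta}$. Let $U,V$ be independent matrices as in Lemma~\ref{lem:density}, and put
\[
S=\sum_{\substack{(u,w)\in\Lambda_Q^n\\ \|u\|,\|w\|\le\sqrt Q}}\bar\phi(Uu)\,\bar\psi(Vw).
\]
Then $S\lesssim Q^{n-\beta}$, and $\EE S^\sigma\lesssim\log Q$ for $\sigma=n+\beta-\alpha$.
\end{proposition}

We first deduce the theorem. Reciprocity exchanges the two parts of the channel and replaces $(W_1,W_2)$ by $(W_2^\dagger,W_1^\dagger)$, which has the same law. We may therefore assume $\alpha\le\beta$.

For $a\in\CC^n$, let $\phi_\tau(a)$ be the measure of the set of trajectories of $(G_1,\ldots,G_m)$ with $\|e_a\|\le\tau$. For $b\in\CC^n$, let $\psi_\tau(b)$ be the number of trajectories of $(G_{m+1},\ldots,G_N)$ that start at $b/\sqrt Q$ and have $\|e_0\|\le\tau$. Part 1) of Lemma~\ref{lem:Z} gives
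\[
\sup\phi_2\lesssim Z_{\rm L}\lesssim Q^{-\alpha},\qquad \int\psi_3\lesssim Q^nZ_{\rm R}\lesssim Q^{n-\beta}.
\]
As in Appendix~\ref{app:Z}, a bounded residual leaves boundedly many choices in each relay layer and confines the end point to a bounded ball. Hence
\[
\int\phi_2\lesssim1,\qquad \sup\psi_3\lesssim1 .
\]

Consider a trajectory of the channel defining $Z^W$ with $\|e_0\|\le1$, and put $(u,w)=(u_m,\sqrt Q\,v_m)$. Then $\|w\|\le\sqrt Q$ and $\|u\|\le1+2\|G_m\|\le\sqrt Q$. Since $\|W_1^{-1}\|\le1$, the left part of the trajectory is counted in $\phi_1(W_1^{-1}u)$. Since $\|W_2\|\le2$, its right part is counted in $\psi_2(W_2w)$. Part 2) of Lemma~\ref{lem:Z} now gives
\[
Z^W\lesssim\sum_{\substack{(u,w)\in\Lambda_Q^n\\ \|u\|,\|w\|\le\sqrt Q}}\phi_1(W_1^{-1}u)\,\psi_2(W_2w).
\]
Moving $a$ by at most $1$ changes the left residual by at most $1$. Moving $b$ by at most $1$ changes the right residual by at most $(1+\|G_{m+1}\|)/\sqrt Q\le1$. Therefore $\phi_1\le\bar\phi_2$ and $\psi_2\le\bar\psi_3$.

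Apply Proposition~\ref{prop:sum} with $\phi=Q^\alpha\phi_2/C$, $\psi=\psi_3/C$, $U=W_1^{-1}$ and $V=W_2$. We have $Z^W\lesssim Q^{-\alpha}S$, and both \eqref{eq:sure} and \eqref{eq:moment} follow. It remains to prove the proposition.

\subsection{The Deterministic Bound}

By \eqref{eq:norm}, the coordinate differences of two distinct points of $\Lambda_Q$ satisfy $|\Delta u|\,|\Delta w|\ge\sqrt{Q/5}$. A region $\{|u|\le\sqrt Q,\ |w-w_0|\le2\}$ can be cut into boundedly many cells in which this is impossible, so it contains boundedly many lattice points. It follows that each $b\in\CC^n$ is within distance $1$ of $Vw$ for boundedly many terms of $S$. Since $\bar\phi\le1$, we obtain $S\lesssim\int\psi\le Q^{n-\beta}$.

\subsection{Integer Moments}

Let $s$ be an integer with $n\le s\le2n+1$. Write $\iota(\xi)=(-\xi'/\sqrt5,\sqrt Q\,\xi)$, applied entrywise. The terms of $S^s$ are indexed by the matrices $\Xi\in\OO^{n\times s}$ for which all columns of $(X,Y)=\iota(\Xi)$ have norm at most $\sqrt Q$. To such a matrix we attach the subspace
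\[
L(\Xi)=\operatorname{span}_{\KK}\bigl\{\xi\in\OO^s:\ \iota(\xi)\in\mathcal E(X)\times\mathcal E(Y)\bigr\}.
\]
It contains the rows of $\Xi$. Let $S_{s,k}$ be the sum of the terms with $\dim L(\Xi)=k$, so that $S^s=\sum_{k=0}^sS_{s,k}$. We claim that
\begin{equation}\label{eq:Ssk}
\EE S_{s,k}\lesssim Q^{k(s-\sigma)}\log Q\quad(0\le k\le s),\qquad \EE S_{s,s}\lesssim1 .
\end{equation}

For $k=0$ the only possible term is $\Xi=0$, and it is at most $1$. Fix a subspace $L$ of dimension $k\ge1$, and let $\Sigma_L$ be the expected sum of the terms with $L(\Xi)=L$. Define $\Phi,\Psi$ from $\phi,\psi$ as in Lemma~\ref{lem:near}. The expectation of the term $\Xi$ is
\[
\EE\,\Phi(UX+E_1)\cdot\EE\,\Psi(VY+E_2),
\]
where $E_1,E_2$ are distributed as $E$ in Lemma~\ref{lem:density}. That lemma yields
\begin{equation}\label{eq:SigmaL}
\Sigma_L\lesssim\iint\frac{\Phi(\tilde X)\,\Psi(\tilde Y)\ \nu_L(\tilde X,\tilde Y)}{\bigl(\det B(\tilde X)\det B(\tilde Y)\bigr)^n}\,d\tilde X\,d\tilde Y .
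\end{equation}
Here $\nu_L(\tilde X,\tilde Y)$ is the number of matrices $\Xi$ with $L(\Xi)=L$ for which $(\tilde X,\tilde Y)$ is a possible value of $(UX+E_1,VY+E_2)$.

Suppose that $\nu_L(\tilde X,\tilde Y)>0$. The rows of $UX$ lie in $L_1$, so the rows of $\tilde X$ are within $\sqrt s$ of $L_1$. Likewise the rows of $\tilde Y$ are within $\sqrt s$ of $L_2$. By Lemma~\ref{lem:density}, every matrix counted by $\nu_L$ satisfies $\mathcal E(X)\subset C\mathcal E(\tilde X)$ and $\mathcal E(Y)\subset C\mathcal E(\tilde Y)$. Consider the body
\[
\mathcal B=\bigl(2C\mathcal E(\tilde X)\cap L_1\bigr)\times\bigl(2C\mathcal E(\tilde Y)\cap L_2\bigr)
\]
and the lattice $\iota(L\cap\OO^s)$, whose covolume is $Q^kh(L)$.

The body contains the image of each row of each matrix counted by $\nu_L$. It also contains $4k$ linearly independent lattice points. Indeed, choose a basis of $L$ among the generators of $L(\Xi)$ for one such $\Xi$, and multiply it by $1,\ii,\theta,\ii\theta$. Moreover, $\vol\mathcal B\lesssim\det B(\tilde X)\det B(\tilde Y)$. Applying Lemma~\ref{lem:count} to each of the $n$ rows gives
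\[
\nu_L(\tilde X,\tilde Y)\lesssim\left(\frac{\det B(\tilde X)\det B(\tilde Y)}{Q^kh(L)}\right)^{n}.
\]
The determinants cancel in \eqref{eq:SigmaL}, and Lemma~\ref{lem:near} bounds the two remaining integrals. Thus
\begin{equation}\label{eq:oneL}
\Sigma_L\lesssim\frac{Q^{k\alpha}\,Q^{k(n-\beta)}}{Q^{kn}h(L)^n}=Q^{k(\alpha-\beta)}h(L)^{-n}.
\end{equation}

For $k=s$ there is only one subspace, and the second bound in \eqref{eq:Ssk} follows from $\alpha\le\beta$. For general $k$, the $4k$ independent points found above have norm $\lesssim\sqrt Q$. Hadamard's inequality gives $Q^kh(L)\lesssim Q^{2k}$, so only subspaces with $h(L)\le CQ^k$ occur. We use Lemma~\ref{lem:schmidt} on dyadic ranges of the height. Since $s\ge n$,
\[
\sum_{\dim L=k,\ h(L)\le CQ^k}h(L)^{-n}\lesssim Q^{k(s-n)}\log Q .
\]
Together with \eqref{eq:oneL}, this proves \eqref{eq:Ssk}.

\subsection{The Moment of Order $\sigma$}

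Put $s=\lfloor\sigma\rfloor+1$ and $\gamma=s-\sigma\in(0,1]$. Then \eqref{eq:Ssk} applies to both $s$ and $s-1$.

Suppose that $\dim L(\Xi)=k<s$. Some coordinate vector, say the $t$th, is not in $L(\Xi)$, so deleting coordinate $t$ is injective on $L(\Xi)$. Let $\Xi^{(t)}$ be $\Xi$ without its $t$th column. By the first expression in \eqref{eq:ell}, the deletion maps generators of $L(\Xi)$ to generators of $L(\Xi^{(t)})$. Hence $\dim L(\Xi^{(t)})\ge k$. Summing over $t$ and over the deleted column gives
\[
S_{s,k}\le s\,S\,M_k,\qquad\text{where } M_k=\sum_{l=k}^{s-1}S_{s-1,l}.
\]
By \eqref{eq:Ssk},
\[
\EE S_{s,k}\lesssim Q^{k\gamma}\log Q,\qquad \EE M_k\lesssim Q^{-k(1-\gamma)}\log Q .
\]
On the event $S\ge1$,
\[
S^\sigma=S^{-\gamma}\sum_{k=0}^sS_{s,k}\le S_{s,s}+\sum_{k<s}S_{s,k}^{\,1-\gamma}(sM_k)^\gamma .
\]
By H\"older's inequality, each term of the last sum has expectation
\[
\lesssim Q^{k\gamma(1-\gamma)}\,Q^{-k(1-\gamma)\gamma}\log Q=\log Q .
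\]
The event $S<1$ contributes at most $1$. Hence $\EE S^\sigma\lesssim\log Q$, which completes the proof of Proposition~\ref{prop:sum}.

\section{Other Proofs}

\subsection{Proof of Lemma~\ref{lem:cost}}\label{app:cost}

Choose a hop that attains the minimum in $\dbar(\beta)$, and let $a,b$ be its numbers of antennas. We can arrange that
\begin{equation}\label{eq:sign}
(n-a)(n-b)\ge0 .
\end{equation}
Indeed, \eqref{eq:sign} can fail only at an end hop, say because $n_0>n>n_1$. In that case layer $1$ is not the widest relay layer, so layer $2$ is a relay layer and $n_2\le n<n_0$. Then $d_2\le d_1$, and we take the second hop instead. The last hop is handled in the same way.

Let $p$ be the piecewise-linear interpolation of $t^2$ at the integers. On $[0,\nmin]$ we have $\dbar=p+\ell$, where
\[
\ell(t)=\min_i\bigl(n_{i-1}n_i-(n_{i-1}+n_i)t\bigr).
\]
Put $\delta=\alpha-r$. The function $\ell$ is concave and has the supergradient $-(a+b)$ at $\beta$. Since $r<\alpha\le\beta$, this gives $\ell(r)-\ell(\alpha)\le(a+b)\delta$. The function $p$ is convex, with $p(0)=0$ and $p(t)\ge t^2$. Hence $p(\alpha)-p(r)\ge\delta\,p(\alpha)/\alpha\ge\delta\alpha$. Therefore
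\[
\dbar(r)-\dbar(\alpha)\le\delta(a+b-\alpha)=\delta(n+\beta-\alpha)+\delta(a+b-n-\beta).
\]
It remains to show that the last term is at most $\dbar(\beta)$. This is clear if $a+b-n-\beta\le0$. Otherwise, \eqref{eq:sign} and $\delta\le n-\beta$ give
\begin{align*}
\dbar(\beta)\ge(a-\beta)(b-\beta)&=(n-\beta)(a+b-n-\beta)+(n-a)(n-b)\\
&\ge\delta(a+b-n-\beta).
\end{align*}

\subsection{Proof of Theorem~\ref{thm:univ}}\label{app:univ}

Cuts arise here as in the distinguishability argument of \cite{ADT}. We combine that argument with a high moment, as is customary for upper tails \cite{JOR}, so that one table per antenna serves all times and all channels.

Draw all the values $f_a(q)$ independently and uniformly on $\mathcal V$. Let $C_1$ be a large constant and $j\ge2$ an integer. Let $G=(G_1,\ldots,G_N)$ and $y$ have Gaussian integer entries of modulus at most $C_12^j$. Define $\mathcal D_j(G,y)$ as the set of $v_0\in\mathcal V^{n_0}$ for which there are \emph{addresses} $q_i\in\Zi^{n_i}$ such that
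\[
q_N=y,\qquad \|q_i-G_iv_{i-1}\|\le C_1j\quad(1\le i\le N).
\]
For $0<i<N$, the vector $v_i$ is here read from the tables of layer $i$ at the addresses $q_i$. We claim that
\begin{equation}\label{eq:tables}
\EE\bigl[(\vol\mathcal D_j(G,y))^j\bigr]\le\bigl(j^C\,2^{-\bar I(G)}\bigr)^j .
\end{equation}

The left side is the probability that $j$ independent uniform inputs all lie in $\mathcal D_j(G,y)$. For each input there are at most $j^C$ choices of the offsets $q_i-[G_iv_{i-1}]$, $0<i<N$. Fix all these offsets. Each input then generates one run through the tables, and we call the run successful if $\|y-G_Nv_{N-1}\|\le C_1j$. Perform the runs one after another, revealing a table entry only when it is read.

Condition on the earlier runs. They have revealed fewer than $j$ entries of each table. In the current run, let $\Omega$ consist of the source antennas and of the relay antennas that read a new entry. There are at most $j^C$ ways to prescribe $\Omega$ together with the old addresses read by the other relays. Fix one prescription, and suppose that the run has followed it up to the addresses of layer $i-1$.

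The outputs of layer $i-1$ outside $\Omega$ are then known. Those inside $\Omega$ form a vector $v_\Omega$ with independent uniform entries. To follow the prescription in layer $i$, or to succeed when $i=N$, the vector $G_{i,\Omega}v_\Omega$ must fall in a given ball of radius $Cj$. By the singular value decomposition, this has probability at most
\[
j^C\big/\det\bigl(I+G_{i,\Omega}G_{i,\Omega}^\dagger\bigr).
\]
Multiply over $i$ and sum over the prescriptions. The current run succeeds with conditional probability at most $j^C2^{-\bar I(G)}$. Multiplying over the runs and summing over the offsets proves \eqref{eq:tables}.

By Markov's inequality, the bound
\begin{equation}\label{eq:good}
\vol\mathcal D_j(G,y)\le\lambda\,j^C\,2^{-\bar I(G)}
\end{equation}
fails with probability at most $\lambda^{-j}$. For each $j$ there are at most $2^{Cj}$ pairs $(G,y)$. If the constant $\lambda$ is large enough, the sum of the failure probabilities over all $j\ge2$ and all pairs is less than $1$. Fix tables for which \eqref{eq:good} always holds.

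Now let $G$ be arbitrary, and put $j=\lceil\log(4+\max_i\|G_i\|)\rceil$. Rounding the entries of $G$ moves the noiseless received signals and all singular values by at most $C$. In particular, $|\bar I([G])-\bar I(G)|\le C$. If all noise vectors have norm at most $j$, then $[y_N]$ is in the permitted range and $v_0\in\mathcal D_j([G],[y_N])$, provided that $C_1$ was chosen large enough. This noise condition fails with probability $\varepsilon\lesssim2^{-j}$. Take the list to be empty when $[y_N]$ is out of range. The argument for \eqref{eq:fano} gives
\[
I(v_0;y_N)\ge(1-\varepsilon)\bigl(\bar I(G)-C\log j\bigr)-1 .
\]
Since $\bar I(G)\lesssim j$, the product $\varepsilon\bar I(G)$ is bounded, and the theorem follows.

\end{document}
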